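\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbf E}
\newcommand{\D}{\mathbf D}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Lm}{\varprojlim\nolimits}
\newcommand{\coLm}{\varinjlim\nolimits}
\newcommand{\Am}{\mathrm{Am}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newenvironment{cond}[1]
 {\refstepcounter{equation}\label{#1}%
  \begin{list}{}{\setlength{\leftmargin}{37pt}\setlength{\labelwidth}{27pt}%
  \setlength{\labelsep}{10pt}\setlength{\rightmargin}{20pt}}%
  \item[\rm(\theequation)]}
 {\end{list}}

\begin{document}
\title{Arbitrary colimits and fixed point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

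\begin{abstract}
Given a small category $\E$, over which small categories $\D$ do colimits
of sets commute with limits over $\E$? Bergman determined when every
directed partially ordered set is such a $\D$. Here $\D$ is arbitrary.

When $\E$ is a nontrivial group $G$, so that the limits are fixed point
sets, the answer has three parts: $\D$ has amalgamation, $G$ is not a union
of proper subgroups indexed by certain directed sets attached to $\D$, and
no nontrivial quotient of $G$ acts freely on a connected $\D$-set. We extend
this to all $\E$, and make the criterion completely explicit for finite $\E$.

As a result we can list the classes of colimits definable by commutation
with limits over finite categories, a problem posed by Bjerrum, Johnstone,
Leinster and Sawin. Besides the seven known classes, there are exactly two
for each set of finite simple groups that is upward closed under the
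subquotient relation. The closed classes containing all filtered colimits
turn out to be more numerous. There are $2^{2^{\aleph_0}}$ of them, and
simple groups do not suffice to describe them.
\end{abstract}

\section{Introduction.}\label{intro}

For small categories $\E$ and $\D$, let us write $\E\perp\D$ if for every
functor $X:\E\times\D\to\Set$ the canonical map
\begin{equation}\label{iota}
\iota:\ \coLm_\D\,\Lm_\E\,X\ \longrightarrow\ \Lm_\E\,\coLm_\D\,X
\end{equation}
is bijective. Bergman \cite[\S5]{B} proved that $\E\perp P$ holds for all
directed partially ordered sets $P$ if and only if the trivial $\E$-set is
finitely presented. The same categories had been characterized by Par\'e
\cite{P}, who called them \emph{L-finite}. Bergman went on to ask what
happens for other kinds of colimits, and pointed to the Galois connection
that the relation $\perp$ sets up between classes of small categories.

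General pairs $(\E,\D)$ were studied by Foltz \cite{F}, who gave
combinatorial conditions for commutation; one of his lemmas is used below.
The closest work to the present note is that of Bjerrum, Johnstone, Leinster
and Sawin \cite{BJLS}. They showed that for groups $G$ and $K$ one has
$G\perp K$ if and only if no nontrivial quotient of $G$ is a subquotient of
$K$. This refuted the conjecture that only seven closed classes of colimits
contain the filtered ones. They posed the problem of classifying the closed
classes that contain the filtered colimits, or that are determined by finite
limit shapes, treating the two descriptions as equivalent. They observed that
the problem is at least as hard as classifying the finite simple groups, and
expected it to be very difficult.

We shall find that the obstructions met in \cite{B} and in \cite{BJLS} are
models for the general case. After some preliminaries in \S\ref{prelim}, we
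settle in \S\ref{group} the case where $\E$ is a group and $\D$ is arbitrary.
In \S\ref{cat} we obtain a criterion for arbitrary $\E$ and $\D$
(Theorem~\ref{Tmain}). One of its conditions concerns the preordered set of
objects of $\E$, and this is analyzed in \S\ref{poset}. We get there the
extension of Bergman's theorem to all colimits (Theorem~\ref{Tfinbase}), and
the answer to the dual of his question, namely which colimits commute with
all inverse limits.

In \S\ref{finite} the criterion is expressed, for finite $\E$ and many other
L-finite $\E$, in terms of groups read off from $\E$. In \S\ref{closed} this
gives the complete list of closed classes determined by finite categories
(Theorem~\ref{Tclosed}). So that version of the problem of \cite{BJLS}
requires nothing beyond the finite simple groups and their subquotient order.
The other version proves not to be equivalent to it. For that version we
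count the classes and locate them (Theorem~\ref{Tcount}), but do not list
them; an example in \S\ref{misc} shows that simple groups cannot do so.

\section{Connected $\D$-sets and amalgamation.}\label{prelim}

As in \cite{B}, a \emph{$\D$-set} is a functor $Y:\D\to\Set$. For
$f:d\to d'$ and $y\in Y(d)$ we write $fy$ for $Y(f)(y)$. The \emph{trivial}
$\D$-set has one element at each object. We call $Y$ \emph{connected} if its
colimit is a singleton. Every $\D$-set is the disjoint union of its connected
components, and the representable $\D$-sets $H_d=\D(d,-)$ are connected.
Monoids and preordered sets will be regarded as categories, and we do not
distinguish a preordered set from the equivalent partially ordered set.
Directed sets and connected categories are understood to be nonempty.

We view a functor $X:\E\times\D\to\Set$ as a \emph{diagram} over $\E$ of
$\D$-sets $X(e)$. Its limit $\Lm X$ is then a $\D$-set.

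\begin{lem}\label{Lconn}
$\E\perp\D$ if and only if every diagram over $\E$ of connected $\D$-sets has
connected limit.
\end{lem}
\begin{proof}
An element of the codomain of \eqref{iota} is a compatible choice of a
component $X'(e)$ of each $X(e)$. Such a choice is a diagram $X'$ of
connected $\D$-sets, and the fiber of $\iota$ over it is $\coLm_\D\Lm_\E X'$.
\end{proof}

If $\D$ is empty, then $\E\perp\D$ exactly when $\E$ is nonempty. If $\E$ is
connected, a diagram of connected $\D$-sets lives on a single component of
$\D$, so $\E\perp\D$ can be tested on each component. If $\E$ is not
connected and $\D$ is nonempty, the constant singleton functor shows that
$\E\perp\D$ forces $\D$ to be connected. Thus nothing is lost by taking $\D$
connected.

A \emph{sieve} in $\E$ is a full subcategory $\mathbf U$ containing every
morphism whose codomain lies in $\mathbf U$. A diagram over $\mathbf U$ can
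be extended to $\E$, without changing its limit, by putting the trivial
$\D$-set at the other objects. Hence
\begin{cond}{sieve}
If $\D$ is connected and $\E\perp\D$, then $\mathbf U\perp\D$ for every sieve
$\mathbf U$ in $\E$.
\end{cond}

A category is \emph{conical} if there is a cone over its identity functor.
Limits over such a category are preserved by all functors \cite[\S1]{BJLS}.
A connected category $\D$ is \emph{sifted} if the product of any two
connected $\D$-sets is connected. Let us call $\E$ \emph{degenerate} if it is
the disjoint union of a finite number $n\geq0$ of conical categories. For such
$\E$ and connected $\D$, Lemma~\ref{Lconn} shows that $\E\perp\D$ always holds
if $n\leq1$, and holds for $n\geq2$ if and only if $\D$ is sifted.

In all other cases the following property is needed. We say that $\D$ has
\emph{amalgamation} if for any morphisms $f,g$ with a common domain there are
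$h,k$ with $hf=kg$.

\begin{lem}\label{Lamal}
If $\D$ is connected, $\E$ is not degenerate, and $\E\perp\D$, then $\D$ has
amalgamation.
\end{lem}
\begin{proof}
For $\E$ connected and not conical, this is Foltz's lemma \cite{F}, proved in
\cite[Lemma~2.2]{BJLS}. By \eqref{sieve}, it follows whenever some component
of $\E$ is not conical.

Otherwise $\E$ has infinitely many components, so $Y^{\N}$ is connected
whenever $Y$ is. (For colimits commuting with infinite products, cf.\
\cite{AKV}.) Suppose $f$ and $g$, with domain $d$, cannot be amalgamated. Then
they generate disjoint sub-$\D$-sets $B,C$ of $H_d$. Form $Y$ from
$\N\times H_d$ by identifying $(n,h)$ with $(n+1,h)$ if $n$ is even and
$h\in B$, or if $n$ is odd and $h\in C$. This $Y$ is connected. Each $y\in Y$
has one first coordinate or two consecutive ones; call the least $\nu(y)$.
Then $|\nu(ky)-\nu(y)|\leq1$ for all morphisms $k$. So a sequence in $Y^{\N}$
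on which $\nu$ is bounded is not in the same component as $((n,1_d))_{n}$, a
contradiction.
\end{proof}

For the rest of this section, assume that $\D$ has amalgamation. The relation
described in the next statement is then transitive, which proves the
statement.
\begin{cond}{join}
Elements $y,y'$ of a $\D$-set lie in the same component if and only if
$fy=f'y'$ for some morphisms $f,f'$.
\end{cond}
Consequently,
\begin{cond}{sub}
A nonempty sub-$\D$-set $Y'$ of a connected $\D$-set $Y$ is connected, and
for each $y\in Y$ some $fy$ lies in $Y'$.
\end{cond}
If $\D$ is connected, it is filtered as soon as every parallel pair $f,g$
admits an $h$ with $hf=hg$. Applying \eqref{join} to the elements $(f,g)$ and
$(1_d,1_d)$ of $H_d\times H_d$, we get
\begin{cond}{siftfilt}
A sifted category with amalgamation is filtered.
\end{cond}

For each object $d$, let $P_d$ be the set of morphisms with domain $d$,
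preordered by letting $f\leq g$ if $g=hf$ for some $h$. By amalgamation,
$P_d$ is directed.

\begin{defn}
An \emph{orbit} is a connected $\D$-set $Y$ all of whose maps $Y(f)$ are
injective.
\end{defn}

When $\D$ is a group, the orbits are the transitive $\D$-sets. When $\D$ is
filtered, \eqref{join} shows that an orbit has at most one element at each
object. (In general, orbits are the connected separated presheaves for the
atomic topology of Barr and Diaconescu \cite{BD}, but we shall need no topos
theory.)

For any $\D$-set $Y$, relate $y,y'\in Y(d)$ if $fy=fy'$ for some $f$. By
amalgamation this is an equivalence relation respected by the morphisms of
$\D$. The quotient $\overline Y$ is functorial in $Y$, and is an orbit if $Y$
is connected.

\begin{lem}\label{Lrigid}
Two morphisms between orbits that agree at one element are equal. Hence in
the category of orbits every morphism is an epimorphism, and every morphism
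with a left inverse is invertible.
\end{lem}
\begin{proof}
Suppose $\varphi(y_0)=\psi(y_0)$. Given $y$, write $fy=gy_0$. Then
$f\varphi(y)=g\varphi(y_0)=g\psi(y_0)=f\psi(y)$, and $f$ acts injectively.
The second sentence follows because orbits are nonempty.
\end{proof}

\section{Group actions.}\label{group}

\begin{defn}
A group $S$ is \emph{involved} in a small category $\D$ if $S$ acts by
automorphisms on some connected $\D$-set $Y$, freely on each set $Y(d)$.
\end{defn}

If $N\trianglelefteq S'\leq S$, then $S'/N$ acts freely on $Y/N$, so
subquotients of involved groups are involved. If $\D$ has amalgamation, every
group of automorphisms of an orbit is involved in $\D$, by Lemma~\ref{Lrigid}.
The groups involved in a group $K$ are just its subquotients, since the
automorphism group of the $K$-set $K/L$ is $N_K(L)/L$. No nontrivial group is
involved in a filtered category, since a free action on $Y$ induces a free
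action on $\overline Y$.

\begin{thm}\label{Tgroup}
Let $G$ be a nontrivial group and $\D$ a small category. Then $G\perp\D$ if
and only if $\D$ has amalgamation and the following two conditions hold.
\begin{cond}{Gdir}
For no object $d$ is $G$ the union of an increasing family
$(G_f)_{f\in P_d}$ of proper subgroups.
\end{cond}
\begin{cond}{Ginv}
No nontrivial quotient of $G$ is involved in $\D$.
\end{cond}
\end{thm}
\begin{proof}
Suppose $G\perp\D$. Since $G$ is not conical, $\D$ has amalgamation. If
\eqref{Ginv} fails, $G$ acts without fixed points on a connected $\D$-set,
contrary to Lemma~\ref{Lconn}. If \eqref{Gdir} fails, put
$Y(d')=\bigsqcup_{f:d\to d'}G/G_f$, with $h$ acting by the projections
$G/G_f\to G/G_{hf}$. Every element comes from the summand indexed by $1_d$,
and any two elements of that summand are identified by some $f$. So $Y$ is
connected, and again $G$ has no fixed points.

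Conversely, assume the three conditions, and let $G$ act on a connected
$\D$-set $Y$. By \eqref{Ginv} it acts trivially on $\overline Y$. So for
$y\in Y(d)$, the stabilizers of the elements $fy$ $(f\in P_d)$ form an
increasing family with union $G$. By \eqref{Gdir} some $fy$ is fixed by $G$,
and then $Y^G$ is connected by \eqref{sub}.
\end{proof}

If $\D$ is a directed set, only \eqref{Gdir} has any content, and we recover
the results of \cite[\S2]{B}. If $\D$ is a group, only \eqref{Ginv} has any
content, and we recover the criterion of \cite{BJLS}.

\section{Functors on small categories.}\label{cat}

Let $J$ denote the set of objects of $\E$, preordered by letting $v\leq e$ if
there is a morphism $v\to e$. Call a diagram $X$ over $\E$ \emph{thin} if
$X(a)=X(b)$ for all parallel morphisms $a,b$, that is, if it factors through
$J$. Its limits over $\E$ and over $J$ then coincide. In particular,
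\begin{cond}{EtoJ}
$\E\perp\D$ implies $J\perp\D$.
\end{cond}

\begin{lem}\label{Llift}
Suppose $\D$ has amalgamation and $\E\perp P_d$ for all $d$. If $X$ is a
diagram of $\D$-sets over $\E$ such that $\Lm\overline X$ is connected, then
$\Lm X$ is connected.
\end{lem}
\begin{proof}
Fix $d$, and let $Z$ be the $\E$-set $e\mapsto X(e)(d)$. For $f:d\to d'$,
let $Z_f$ be the quotient of $Z$ identifying $x$ and $x'$ when $fx=fx'$. The
$Z_f$ form a directed system over $P_d$, with direct limit
$e\mapsto\overline{X(e)}(d)$. Hence
\[
(\Lm\overline X)(d)\ =\ \coLm_{f\in P_d}\,\Lm_\E\,Z_f .
\]
For some $d$ the left side is nonempty, so some $Z_f$ has nonempty limit. As
$f$ embeds $Z_f$ in the $\E$-set $e\mapsto X(e)(d')$, it follows that $\Lm X$
is nonempty.

By \eqref{join}, any two elements of $\Lm X$ can be carried to elements $x,x'$
which lie over one object $d$ and have the same image in $\Lm\overline X$. By
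the displayed formula they have the same image in some $\Lm_\E Z_f$. That is,
$fx=fx'$.
\end{proof}

\begin{thm}\label{Tmain}
Let $\E$ be a nondegenerate small category and $\D$ a connected small
category. Then $\E\perp\D$ if and only if the following conditions hold.
\begin{cond}{amal}
$\D$ has amalgamation.
\end{cond}
\begin{cond}{dir}
For each object $d$ of $\D$, limits over $\E$ commute with direct limits over
$P_d$.
\end{cond}
\begin{cond}{thin}
Every diagram of orbits over $\E$ is thin.
\end{cond}
\begin{cond}{pos}
$J\perp\D$.
\end{cond}
\end{thm}
\begin{proof}
Assume the four conditions, and let $X$ be a diagram of connected $\D$-sets.
By \eqref{thin} and \eqref{pos}, $\Lm\overline X$ is connected. By
Lemma~\ref{Llift}, so is $\Lm X$.

Conversely, assume $\E\perp\D$. We have \eqref{amal} by Lemma~\ref{Lamal} and
\eqref{pos} by \eqref{EtoJ}. If $X$ is a diagram of orbits and $a,b:v\to e$,
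then $X(a)$ and $X(b)$ agree on the $v$-component of any element of the
nonempty $\D$-set $\Lm X$. So Lemma~\ref{Lrigid} gives \eqref{thin}.

To prove \eqref{dir}, it suffices by Lemma~\ref{Lconn} to take a directed
system $(Z_f)_{f\in P_d}$ of $\E$-sets with trivial direct limit, and show
that $\coLm_{P_d}\Lm_\E Z_f$ is a singleton. Put
\[
X(e)(d')=\bigsqcup_{f:d\to d'}Z_f(e),\qquad
L(d')=\bigsqcup_{f:d\to d'}\Lm_\E Z_f ,
\]
with morphisms $h$ of $\D$ acting through the connecting maps $Z_f\to Z_{hf}$.
Comparing the relations that define the colimits, we see that
\[
\coLm_\D X(e)=\coLm_{P_d}Z_f(e),\qquad \coLm_\D L=\coLm_{P_d}\Lm_\E Z_f .
\]
So each $X(e)$ is connected, and hence so is $\Lm X$. We must show that its
sub-$\D$-set $L$ is connected. By \eqref{sub} it is enough that $L$ be
nonempty.

Take $x\in\Lm X$, and let $f_e$ index the summand containing $x_e$. The
families $(f_e)_e$ and $(1_d)_e$ belong to the limit of the constant diagram
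with value $H_d$, which is connected. By \eqref{join} there is an $h$ such
that $hf_e$ is independent of $e$. Then $hx\in L$.
\end{proof}

Condition \eqref{thin} generalizes \eqref{Ginv}, and \eqref{dir} generalizes
\eqref{Gdir}. The latter can be put in Bergman's terms under the hypothesis
of his theorem, which is
\begin{cond}{finbase}
There is a finite set $A$ of objects of $\E$ such that every object receives a
morphism from a member of $A$.
\end{cond}
Given such an $A$, let $H$ be the $\E$-set $\bigsqcup_{u\in A}\E(u,-)$. A
\emph{congruence} on $H$ is a family of equivalence relations on the sets
$H(e)$ respected by the morphisms of $\E$. It is \emph{improper} if the
quotient is the trivial $\E$-set, and \emph{proper} otherwise. Bergman's
theorem \cite[\S5]{B} says that $\E\perp P$ for all directed $P$ if and only
if \eqref{finbase} holds and the improper congruence on $H$ is finitely
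generated, the choice of $A$ being immaterial. These are the \emph{L-finite}
categories. The next lemma is his argument, applied to one $P$ at a time.

\begin{lem}\label{LoneP}
Assume \eqref{finbase}, and let $P$ be a directed set. Then $\E\perp P$ if and
only if the improper congruence on $H$ is not the union of an increasing
family $(C_p)_{p\in P}$ of proper congruences.
\end{lem}
\begin{proof}
Suppose $\E\perp P$, and let $(C_p)$ be increasing with improper union. Then
some $\Lm H/C_p$ has an element $x$. For large enough $q\geq p$, the images of
$1_u$ and $x_u$ in $H/C_q$ agree for all $u\in A$. Since the elements $1_u$
generate $H$, the congruence $C_q$ is improper.

Conversely, assume the condition on congruences, and let $(Z_p)$ be a directed
system with trivial direct limit. Two elements of some $\Lm Z_p$ eventually
agree at all $u\in A$, hence everywhere. So $\coLm_P\Lm_\E Z_p$ has at most
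one element. Now choose $p$ with $Z_p(u)\neq\varnothing$ for all $u\in A$, and
thus a morphism $H\to Z_p$. Let $C_q$ be the kernel congruence of $H\to Z_q$
for $q\geq p$, and equality for other $q$. This family is increasing with
improper union, so $C_q$ is improper for some $q\geq p$. The image of $H$ in
$Z_q$ then gives an element of $\Lm Z_q$.
\end{proof}

\section{Posets.}\label{poset}

We turn to condition \eqref{pos}. Say that a category $\D$ with amalgamation
has the \emph{descending chain condition} if in every sequence of orbits
$Y_0\leftarrow Y_1\leftarrow\cdots$, all but finitely many of the morphisms
are injective. For a group, this is the descending chain condition on
subgroups.

\begin{lem}\label{Ldcc}
Suppose $\D$ has amalgamation, and every inverse sequence of connected
$\D$-sets has connected limit. Then $\D$ has the descending chain condition.
\end{lem}
\begin{proof}
Let $Y_0\leftarrow Y_1\leftarrow\cdots$ be orbits, and suppose the set $N$ of
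those $n$ for which $Y_{n+1}\to Y_n$ is not injective is infinite. Choose an
element $(y_n)$ of the limit, lying over an object $d$. For $n\in N$, take two
distinct elements of $Y_{n+1}$ with the same image in $Y_n$, and use
\eqref{sub} to carry them into the sub-$\D$-set generated by $y_{n+1}$. They
remain distinct, so we obtain $f_n,g_n:d\to c_n$ with
\begin{equation}\label{fg}
f_ny_n=g_ny_n,\qquad f_ny_{n+1}\neq g_ny_{n+1}.
\end{equation}

We first realize these pairs by automorphisms, using the back-and-forth
method of Fra\"\i ss\'e theory (cf.\ \cite{K}). We shall build a chain
$d=d_0\to d_1\to\cdots$, whose formal colimit is an ind-object $d_\infty$ with
canonical morphism $i:d\to d_\infty$. For each $n\in N$ we shall find a
morphism $k_n:c_n\to d_\infty$ and an automorphism $\sigma_n$ of $d_\infty$
with
\begin{equation}\label{sigma}
k_nf_n=i,\qquad k_ng_n=\sigma_ni .
\end{equation}

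At each stage we carry finitely many parallel pairs $(p,q)$ of morphisms into
the last object $d_r$ so far constructed. When the chain is lengthened, these
are composed with the new link. There are three kinds of steps.
\begin{itemize}
\item To \emph{start} the pair for $n$, amalgamate $f_n$ with $d\to d_r$. This
gives the next link and $k_n:c_n\to d_{r+1}$. The pair is $(k_nf_n,k_ng_n)$.
\item To go \emph{forth} with a pair $(p,q)$, choose $h,l:d_r\to d_{r+1}$ with
$hp=lq$. Take $l$ as the next link, and replace the pair by $(l,h)$. The new
pair restricts along $p$ to the old one, $(lp,lq)$.
\item To go \emph{back}, do the same with the two coordinates interchanged.
\end{itemize}
Arrange that each $n\in N$ is started, and that its pair then goes forth and
back infinitely often. The domains of its successive pairs form a chain, and
the pairs define morphisms $p_\infty,q_\infty$ from the formal colimit of that
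chain to $d_\infty$. The domains arising at the forth steps form a cofinal
subchain of $(d_r)$, on which $p_\infty$ is given by the canonical morphisms.
So $p_\infty$ is invertible, and likewise $q_\infty$. Then
$\sigma_n=q_\infty p_\infty^{-1}$ satisfies \eqref{sigma}.

The $\D$-set $W=\mathrm{Hom}(d_\infty,-)=\Lm_rH_{d_r}$ is connected by
hypothesis. The countable group $\Theta_n$ generated by the $\sigma_m$ with
$m\geq n$ acts on it on the right. Define $\pi_n:W\to Y_n$ by
$\pi_n(w)=(wi)y_n$. By \eqref{sigma},
\[
\pi_n(w)=(wk_m)f_my_n,\qquad \pi_n(w\sigma_m)=(wk_m)g_my_n .
\]
So by \eqref{fg}, $\pi_n$ is $\Theta_n$-invariant, while
$\pi_{m+1}(w\sigma_m)\neq\pi_{m+1}(w)$ for all $w\in W$ and $m\in N$.

Fix $w\in W$. For a subset $T\subseteq N$, let $\tau_n$ be the product, in
increasing order of $m$, of the $\sigma_m$ with $m\in T$ and $m<n$. Then
$(w\tau_n\Theta_n)_n$ and $(w\Theta_n)_n$ are elements of the connected
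$\D$-set $\Lm_nW/\Theta_n$. So there are $h,h'$ with
$hw\tau_n\Theta_n=h'w\Theta_n$ for all $n$. The case $n=0$ gives $h'w=hw\tau$
for some $\tau\in\Theta_0$. Applying $\pi_n$ and cancelling $h$, we get
$\pi_n(w\tau_n)=\pi_n(w\tau)$ for all $n$.

If two subsets of $N$ first differ at $m$, their values of
$\pi_{m+1}(w\tau_{m+1})$ differ, so they yield different elements $\tau$.
This contradicts the countability of $\Theta_0$.
\end{proof}

The hypothesis on $J$ in the next result follows from \eqref{dir}, by
\eqref{EtoJ}.

\begin{prop}\label{Ppos}
Let $\D$ be connected and have amalgamation, and let $J$ be a nonempty
preordered set with $J\perp P_d$ for all $d$.

{\rm(i)} If $\D$ is filtered, or $J$ has a least element, then $J\perp\D$.

{\rm(ii)} If $J$ is not downward directed and $J\perp\D$, then $\D$ is
filtered.

{\rm(iii)} If $J$ is downward directed and $\D$ has the descending chain
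condition, then $J\perp\D$.

{\rm(iv)} If $J$ is downward directed, some countable subset of $J$ has no
lower bound, and $J\perp\D$, then $\D$ has the descending chain condition.
\end{prop}
\begin{proof}
Applying $J\perp P_d$ to $J$-sets with at most one element at each object
gives
\begin{cond}{upsets}
If $(S_f)_{f\in P_d}$ is an increasing family of upward closed subsets of $J$
with union $J$, then some $S_f$ equals $J$.
\end{cond}
By Lemma~\ref{Llift}, in proving (i) and (iii) we need only consider a diagram
$X$ of orbits.

(i) The case of a least element is trivial. If $\D$ is filtered, each $X(j)$
is a nonempty sub-$\D$-set of the trivial one. Fix $d$, and for $f:d\to d'$ let
$S_f=\{j\mid X(j)(d')\neq\varnothing\}$. By \eqref{upsets}, $\Lm X$ is
nonempty, so it is connected by \eqref{sub}.

(ii) If $j,j'$ have no common lower bound, the elements below $j$ or $j'$ form
a sieve with two components. By \eqref{sieve}, $\D$ is sifted. Now use
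\eqref{siftfilt}.

(iii) By the chain condition, there is a $u$ such that $X(v)\to X(u)$ is
injective for all $v\leq u$. Call its image $I_v$. As $J$ is downward
directed, $\Lm X\cong\bigcap_{v\leq u}I_v$. Fix $y\in X(u)(d)$, and let $S_f$
consist of those $j$ such that $fy\in I_v$ for some $v\leq u$ with $v\leq j$.
By \eqref{sub} these sets have union $J$, so one of them equals $J$. Then $fy$
lies in every $I_v$, and the intersection is connected by \eqref{sub}.

(iv) Suppose $j_0,j_1,\dots$ have no common lower bound, and let $n(j)$ be the
least $n$ with $j\not\leq j_n$. This function is order-reversing and
unbounded. So for any inverse sequence $(Y_n)$, the diagram
$j\mapsto Y_{n(j)}$ has limit $\Lm_nY_n$. Hence Lemma~\ref{Ldcc} applies.
\end{proof}

This decides \eqref{pos} for every $\E$ with countably many objects, and for
every $\E$ satisfying \eqref{finbase}. In the latter case, $J$ either has a
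least element, called a \emph{weakly initial} object of $\E$, or is not
downward directed. Also, \eqref{thin} is automatic for filtered $\D$. So
Theorem~\ref{Tmain}, Lemma~\ref{LoneP} and Proposition~\ref{Ppos} together give
the following extension of Bergman's theorem.

\begin{thm}\label{Tfinbase}
Let $\E$ be nondegenerate and satisfy \eqref{finbase}, and let $\D$ be
connected. Then $\E\perp\D$ if and only if $\D$ has amalgamation and the
following two conditions hold.
\begin{cond}{Hdir}
For no $d$ is the improper congruence on $H$ the union of an increasing
$P_d$-indexed family of proper congruences.
\end{cond}
\begin{cond}{either}
Either $\D$ is filtered, or $\E$ has a weakly initial object and every diagram
of orbits over $\E$ is thin.
\end{cond}
Condition \eqref{Hdir} is automatic if $\E$ is L-finite.\qed
\end{thm}

We can also answer the question dual to Bergman's.

\begin{cor}
Colimits over $\D$ commute with limits over all downward directed sets if and
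only if $\D$ has amalgamation, each $P_d$ has a greatest element, and $\D$ has
the descending chain condition. For a group, this says that its subgroups
satisfy the descending chain condition.
\end{cor}
\begin{proof}
We may take $\D$ connected. A direct limit over a set with a greatest element
commutes with all limits, so sufficiency follows from
Proposition~\ref{Ppos}(iii).

For necessity, Lemmas~\ref{Lamal} and~\ref{Ldcc} give amalgamation and the
chain condition. If $P_d$ had no greatest element, $J=P_d^{\rm op}$ would be
nondegenerate, so $J\perp P_d$ by Theorem~\ref{Tmain}. The sets
$S_f=\{g\in P_d\mid g\leq f\}$ would then contradict \eqref{upsets}.
\end{proof}

\section{Finite categories, and an explicit criterion.}\label{finite}

Let $\E$ be L-finite, with a weakly initial object $u$. Choose morphisms
$t_v:u\to v$ for all $v$, with $t_u=1$. Taking $A=\{u\}$ in Bergman's theorem,
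we get finitely many pairs $a_i,b_i:u\to e_i$ such that
\begin{cond}{chain}
Any two morphisms $u\to v$ are joined by a finite chain in which each
consecutive pair has the form $\{ca_i,cb_i\}$, with $c:e_i\to v$.
\end{cond}
Since each $X(t_v)$ is an epimorphism, a diagram $X$ of orbits is thin if and
only if $X(a_i)=X(b_i)$ for all $i$.

Fix an object $e$, and let $\E_e$ be the sieve of objects $v\leq e$. Call such
a $v$ \emph{upper} if $e\leq v$, and \emph{lower} otherwise. A morphism of
$\E_e$ is \emph{upper} if both its ends are upper, and \emph{lower} if both are
lower. The other morphisms go from lower objects to upper ones. If there are
any lower objects, $u$ is one of them.

\begin{defn}
Let $M_e$ be the set of morphisms from $u$ to upper objects of $\E_e$. Let
$\sim$ be the equivalence relation on $M_e$ generated by $a\sim ca$ for $c$
upper, and $ab\sim ab'$ for parallel lower morphisms $b,b'$ with domain $u$.
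We call $e$ \emph{forked} if $\sim$ has more than one class.

Let $\Gamma_e$ be the group with a generator $[a]$ for each morphism $a$ of
$\E_e$, subject to the relations $[ab]=[a][b]$, $[t_v]=1$, and $[a]=1$ for $a$
lower.
\end{defn}

Thus $\Gamma_e$ is the fundamental group of $\E_e$ modulo that of its lower
part. If $\E$ is a monoid, its object is not forked, and $\Gamma_e$ is its
universal group. If $\E$ is $u\rightrightarrows e$, then $e$ is forked.

\begin{lem}\label{LGamma}
The group $\Gamma_e$ is finitely generated. If $e$ is not forked, $\Gamma_e$ is
generated by the classes of the endomorphisms of $e$, and hence is finite if
$\E$ is finite.
\end{lem}
\begin{proof}
Since $[a]=[at_v]$, the morphisms with domain $u$ generate $\Gamma_e$. We have
$[ca_i]^{-1}[cb_i]=[a_i]^{-1}[b_i]$. So, applying \eqref{chain} to $t_w$ and a
given $a:u\to w$, we see that the elements $[a_i]^{-1}[b_i]$ with $e_i\leq e$
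generate $\Gamma_e$.

Let $\Gamma'$ be the subgroup generated by the endomorphisms of $e$. For each
upper $w$ choose $p_w:e\to w$ and $q_w:w\to e$, with $q_e=1$. For an upper
morphism $c:w\to w'$,
\[
[q_{w'}][c][q_w]^{-1}=[q_{w'}cp_w][q_wp_w]^{-1}\in\Gamma' .
\]
Hence for $a:u\to w$ in $M_e$, the coset $\Gamma'[q_w][a]$ depends only on the
$\sim$-class of $a$. If $e$ is not forked, this coset always equals
$\Gamma'[t_e]=\Gamma'$. Taking $a=t_w$ gives $[q_w]\in\Gamma'$, and then
$[a]\in\Gamma'$ for all $a\in M_e$.

Finally, the image in a group of a finite monoid is a finite subgroup.
\end{proof}

We shall use the following condition. It holds if every endomorphism in $\E$
is invertible or has only finitely many powers, so in particular for finite
categories and for groups.
\begin{cond}{reg}
For each endomorphism $m$ in $\E$ there are an endomorphism $x$ and an $n\geq0$
with $xm^{n+1}=m^n$.
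\end{cond}
Recall that a category is \emph{pseudo-filtered} if each of its components is
filtered.

\begin{thm}\label{Tfinite}
Let $\E$ be connected, L-finite and not conical, and let $\D$ be any small
category.

{\rm(i)} If $\E$ has no weakly initial object, or has a forked object, then
$\E\perp\D$ if and only if $\D$ is pseudo-filtered.

{\rm(ii)} If $\E$ has a weakly initial object and no forked object, and
satisfies \eqref{reg}, then $\E\perp\D$ if and only if $\D$ has amalgamation and
no simple quotient of any $\Gamma_e$ is involved in $\D$.
\end{thm}
\begin{proof}
We may assume that $\D$ is connected and, by Lemma~\ref{Lamal}, that it has
amalgamation.

(i) By Theorem~\ref{Tfinbase}, it remains only to show that if $e$ is forked and
$\E\perp\D$, then $\D$ is filtered. Write $M_e$ as the disjoint union of two
nonempty sets $M,M'$, each a union of $\sim$-classes. There must be lower
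objects, since otherwise every $a\in M_e$ is equivalent to $1_u$.

Given $f,g:d\to d'$, define a diagram over $\E_e$ as follows. Put $H_{d'}$ at
the lower objects and $H_d$ at the upper ones. Let lower and upper morphisms
act as identities. Let a morphism $a$ from a lower object $v$ to an upper
object act by composition with $f$ if $at_v\in M$, and with $g$ if
$at_v\in M'$. The definition of $\sim$ makes this a functor. By \eqref{sieve}
its limit is nonempty. The lower and upper parts of $\E_e$ are both connected,
so an element of the limit is a morphism $h$ with $hf=hg$. Hence $\D$ is
filtered.

(ii) Suppose a simple quotient $S$ of $\Gamma_e$ acts freely on a connected
$\D$-set $Y$. Put $Y$ at every object of $\E_e$, and let $a$ act by the image of
$[a]$. Since the $t_v$ act trivially, the limit is $Y^S=\varnothing$. So
$\E\perp\D$ fails, by \eqref{sieve}.

Conversely, suppose $\E\perp\D$ fails. By Theorem~\ref{Tfinbase} there is a
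diagram $X$ of orbits that is not thin. Among the indices $i$ with
$X(a_i)\neq X(b_i)$, choose one with $e=e_i$ minimal in $J$. By \eqref{chain},
\begin{cond}{lowthin}
$X(b)=X(b')$ for all parallel lower morphisms $b,b'$ of $\E_e$ with domain $u$.
\end{cond}
If $m$ is an endomorphism of $e$, then \eqref{reg} and Lemma~\ref{Lrigid} give
$X(x)X(m)=1$, so $X(m)$ is invertible. For any upper $p:e\to w$, it follows
that $X(p)$ has a left inverse, so it too is invertible. For any upper
$c:w\to w'$, the equation $X(c)X(p)=X(cp)$ now shows that $X(c)$ is invertible.

Because $e$ is not forked, this fact and \eqref{lowthin} show that for each
$a:u\to w$ in $M_e$ there is an isomorphism $\theta_a:X(e)\to X(w)$ with
\[
X(a)=\theta_a\,X(t_e).
\]
It is unique, since $X(t_e)$ is an epimorphism. For a morphism $a:v\to w$ of
$\E_e$, define $\gamma(a)\in\mathrm{Aut}\,X(e)$ by
\[
\gamma(a)=\theta_{t_w}^{-1}\,\theta_{at_v}\ \text{ if $w$ is upper,}\qquad
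\gamma(a)=1\ \text{ if $w$ is lower.}
\]
For $c$ upper, uniqueness gives $\theta_{ca}=X(c)\theta_a$ $(a\in M_e)$. It
follows that $\gamma(ca)=\gamma(c)\gamma(a)$ whenever $ca$ is defined. For $b$
lower, \eqref{lowthin} gives $\gamma(ab)=\gamma(a)=\gamma(a)\gamma(b)$. These
two cases cover all composites, and clearly $\gamma(t_w)=1$.

So $\gamma$ defines a homomorphism $\Gamma_e\to\mathrm{Aut}\,X(e)$. It is
nontrivial, since $\gamma(a_i)\neq\gamma(b_i)$. Its image is a nontrivial
finitely generated group involved in $\D$. Such a group has a simple quotient,
which is also involved in $\D$.
\end{proof}

\section{The closed classes.}\label{closed}

For a class $\mathcal E$ of small categories, let $\mathcal E^\perp$ be the
class of all $\D$ with $\E\perp\D$ for every $\E\in\mathcal E$. Classes of this
form are called \emph{closed}. The seven closed classes listed in
\cite[\S1]{BJLS}, each determined by finite categories, are the following.
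\begin{cond}{seven}
All small categories; connected; sifted; sifted or empty; filtered; filtered or
empty; pseudo-filtered.
\end{cond}

For a set $\Sigma$ of isomorphism types of simple groups, let $\Am(\Sigma)$ be
the class of small categories that have amalgamation and in which no member of
$\Sigma$ is involved. Let $\Am_c(\Sigma)$ be the class of its connected members.
To separate these classes from the ones in \eqref{seven}, we use Ramsey's
theorem, much as it is used to prove fixed point properties of automorphism
groups (cf.\ \cite{KPT}).

\begin{lem}\label{Lramsey}
Let $\mathbf L$ be the category of the ordered sets $\{1,\dots,n\}$ $(n\geq1)$
and strictly increasing maps. Then $\mathbf L$ is connected, has amalgamation,
and is not filtered, and no nontrivial group is involved in it.
\end{lem}
\begin{proof}
Only the last assertion needs proof. If it fails, some $\Z/p$, with generator
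$\sigma$, acts freely on a connected $\mathbf L$-set $Y$. Take $y\in Y(n)$, and
$f,g:n\to m$ with $f\sigma y=gy$. By Ramsey's theorem there is an $N$ such that
for every $p$-coloring of the maps $n\to N$, some $k:m\to N$ makes all
composites $n\to m\to N$ through $k$ the same color. By freeness there is a map
$\chi:Y(N)\to\Z/p$ with $\chi(\sigma z)=\chi(z)+1$. Color each $h:n\to N$ by
$\chi(hy)$. Then $\chi(kgy)=\chi(kfy)+1$ for every $k$, a contradiction.
\end{proof}

Let $\mathcal S_0$ be the set of isomorphism types of finite simple groups, and
$\mathcal S_1$ that of finitely generated simple groups. Call
$\Sigma\subseteq\mathcal S_i$ \emph{upward closed} if it contains each member of
$\mathcal S_i$ that has a subquotient in $\Sigma$.

\begin{thm}\label{Tclosed}
The classes $\mathcal E^\perp$, for $\mathcal E$ a class of finite categories,
are exactly the seven classes \eqref{seven} and the classes $\Am(\Sigma)$ and
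$\Am_c(\Sigma)$ for $\Sigma$ an upward closed subset of $\mathcal S_0$. All these
classes are distinct.

The same holds with finite categories replaced by L-finite categories
satisfying \eqref{reg}, and $\mathcal S_0$ by $\mathcal S_1$.
\end{thm}
\begin{proof}
Consider first a single $\E$. If it is degenerate, then by \S\ref{prelim},
$\{\E\}^\perp$ is the class of connected categories, of all categories, or of
sifted or empty categories. If it is nondegenerate and disconnected,
Theorem~\ref{Tfinbase} gives the class of filtered or empty categories.
Otherwise Theorem~\ref{Tfinite} gives the pseudo-filtered categories or a class
$\Am(\Sigma)$. In the last case $\Sigma\subseteq\mathcal S_i$ by
Lemma~\ref{LGamma}, and passing to its upward closure does not change
$\Am(\Sigma)$.

The classes in our list are closed under arbitrary intersections. Indeed,
$\bigcap_j\Am(\Sigma_j)=\Am(\bigcup_j\Sigma_j)$ for any nonempty family; each
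$\Am(\Sigma)$ contains the pseudo-filtered categories; and its sifted members
are filtered by \eqref{siftfilt}. Hence every $\mathcal E^\perp$ is in the list.

To realize the new classes, let $M_0$ be the monoid $\{1,a,b\}$ in which $xy=x$
for $x\neq1$. It is not conical, since no $z$ satisfies $az=bz$, and its
universal group is trivial. So $\{M_0\}^\perp=\Am(\varnothing)$ by
Theorem~\ref{Tfinite}. By Theorem~\ref{Tgroup},
$(\{M_0\}\cup\Sigma)^\perp=\Am(\Sigma)$. Adjoining the empty category as a
further limit shape gives $\Am_c(\Sigma)$.

It remains to prove distinctness. Each of the new classes contains $\mathbf L$,
which is not pseudo-filtered, and omits the sifted categories that are not
filtered. So none of them appears in \eqref{seven}. The empty category lies in
each $\Am(\Sigma)$ and in no $\Am_c(\Sigma)$. Finally, for $\Sigma$ upward
closed, a group $S\in\mathcal S_i$, regarded as a category, lies in $\Am(\Sigma)$
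or in $\Am_c(\Sigma)$ exactly when $S\notin\Sigma$. So each class determines its
$\Sigma$.
\end{proof}

The cyclic groups of prime order are pairwise incomparable under the
subquotient relation, so finite categories determine exactly $2^{\aleph_0}$
closed classes. The next theorem therefore shows that the two formulations of
the problem in \cite{BJLS} are not equivalent.

\begin{thm}\label{Tcount}
There are exactly $2^{2^{\aleph_0}}$ closed classes containing all filtered
categories. Each of them is one of the classes \eqref{seven}, or lies between
$\Am_c(\mathcal S_1)$ and $\Am(\varnothing)$.
\end{thm}
\begin{proof}
By Bergman's theorem and Theorem~\ref{Tfinbase}, these are the classes
$\mathcal E^\perp$ with $\mathcal E$ a class of L-finite categories.

\emph{Lower bound.} Ol'shanskii \cite[\S28]{O} showed that for each sufficiently
large prime $p$ there are $2^{\aleph_0}$ nonisomorphic infinite $2$-generator
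simple groups all of whose proper nontrivial subgroups have order $p$. None of
these is a subquotient of another. So $\mathcal S_1$ has $2^{2^{\aleph_0}}$
upward closed subsets, and Theorem~\ref{Tclosed} applies.

\emph{Upper bound.} It suffices to show that L-finite categories $\E$ give at
most $2^{\aleph_0}$ classes $\{\E\}^\perp$. We may suppose that $\E$ is not
conical and has a weakly initial object $u$, since otherwise $\{\E\}^\perp$ is
in \eqref{seven}. By Theorem~\ref{Tfinbase}, $\{\E\}^\perp$ then consists of the
categories with amalgamation for which every diagram of orbits over $\E$ is
thin. We shall replace $\E$ in this description by a countable category.

Let $\E_0$ be the full subcategory on $u$ and the objects $e_i$ of
\eqref{chain}. A non-thin diagram of orbits over $\E$ restricts to a non-thin
diagram over $\E_0$. Conversely, let $X$ be a non-thin diagram of orbits over
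$\E_0$, and $X'$ its left Kan extension to $\E$. Then $X'(v)$ is a colimit of
connected $\D$-sets over the category of morphisms from objects of $\E_0$ to
$v$. That category is connected by \eqref{chain}, so $X'(v)$ is connected. As
$\E_0$ is full, $X'$ restricts to $X$, so $\overline{X'}$ is not thin.

Next let $\E_1$ be the quotient of $\E_0$ by the least congruence that makes
every morphism an epimorphism. By Lemma~\ref{Lrigid}, all diagrams of orbits
over $\E_0$ factor through $\E_1$. In $\E_1$, a morphism $c$ is determined by
$ca_i$, and also by $cb_i$. So each morphism $u\to v$ has only finitely many
neighbors in the sense of \eqref{chain}, and $\E_1(u,v)$ is countable.
Composition with $t_w$ embeds $\E_1(w,v)$ in this set. Hence $\E_1$ is
countable, as required.

\emph{Location.} In view of the intersections computed in the proof of
Theorem~\ref{Tclosed}, it is enough to show that if $\{\E\}^\perp$ is not in
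\eqref{seven}, then it lies between $\Am(\mathcal S_1)$ and $\Am(\varnothing)$.
Such an $\E$ is not conical, and has a weakly initial object and no forked
object. The inclusion in $\Am(\varnothing)$ is given by Lemma~\ref{Lamal}.

Let $\D\in\Am(\mathcal S_1)$, so that no nontrivial group is involved in $\D$.
If $\mu$ is an endomorphism of an orbit $Y$, then the direct limit of
$Y\to Y\to\cdots$ along $\mu$ is an orbit on which $\mu$ acts invertibly, hence
trivially. So $\mu^{n+1}y=\mu^ny$ for some $y$ and $n$, and $\mu=1$ by
Lemma~\ref{Lrigid}. The proof of Theorem~\ref{Tfinite}(ii) used \eqref{reg} only
to show that endomorphisms act invertibly on orbits. That proof therefore
applies, and gives $\E\perp\D$.
\end{proof}

\section{Remarks}\label{misc}

One might hope that the second part of Theorem~\ref{Tclosed} holds without
\eqref{reg}, so that finitely generated simple groups would classify all the
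closed classes containing the filtered categories. This is false.

\begin{exmp}
A finitely generated monoid $M$ and a group $\Lambda$ such that $\Lambda$ and
$\Z$ have the same finitely generated simple subquotients, and $M\perp\Z$ holds
but $M\perp\Lambda$ fails. Thus $\{M\}^\perp$ is none of the classes of
Theorem~\ref{Tclosed}.
\end{exmp}
\begin{proof}[Details]
All maps in this example are continuous, strictly increasing and piecewise
linear, with finitely many pieces. On $[0,1]$, let $\ell(x)=x/2$ and
$r(x)=(x+1)/2$. Let $s_2$ be the identity on $[0,\frac14]$, and map
$[\frac14,1]$ affinely onto $[\frac14,\frac12]$. Let $s_1$ agree with
$\ell s_2^{-1}$ on $[0,\frac12]$ and with the identity on $[\frac12,1]$. Let
$s_3,s_4$ be the conjugates of $s_1,s_2$ by $x\mapsto1-x$. Then $\ell=s_1s_2$,
$r=s_3s_4$, and
\[
s_1r=r,\qquad s_2\ell^2=\ell^2,\qquad s_3\ell=\ell,\qquad s_4r^2=r^2 .
\]
Let $M$ be the opposite of the monoid generated by the $s_i$. It is L-finite,
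being finitely generated \cite[\S4]{B}. By the displayed equations, every
homomorphism from $M$ to a group is trivial. Endomorphisms of transitive
$\Z$-sets are invertible, so $M\perp\Z$ by Theorem~\ref{Tfinbase}.

Let $\Lambda$ be the group of homeomorphisms of $[-1,2]$ of the kind we are
considering. It acts transitively on the set of our maps $[0,1]\to(-1,2)$. The
monoid $M$ acts on this $\Lambda$-set by composition on the other side, and
$\ell$ fixes no element. So $M\perp\Lambda$ fails.

Since $\Lambda$ contains $\Z$, it remains to show that it has no finitely
generated nonabelian simple subquotient $S$. We use a displacement argument in
the manner of Brin and Squier \cite{BS}. Suppose a finitely generated subgroup
$K\leq\Lambda$ maps onto $S$. The points moved by $K$ form finitely many disjoint
open intervals; choose $K$ to minimize their number.

If there were two or more, the kernels of restriction to the first interval and
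to the remaining intervals would commute. They could not both map onto $S$, so
one would map trivially. A restriction of $K$ would then map onto $S$, contrary
to minimality.

So there is just one interval $I$. Since $S$ is perfect and finitely generated,
some finitely generated $K_1\leq[K,K]$ maps onto $S$. Commutators in $K$ are the
identity near the ends of $I$, so $K_1$ is supported in a compact subinterval.
As $K$ fixes no point of $I$, some $k\in K$ moves that subinterval off itself.
Then $K_1$ and $kK_1k^{-1}$ commute and both map onto $S$, a contradiction.
\end{proof}

One case of condition \eqref{pos} is not covered by Proposition~\ref{Ppos}: that
in which $\D$ is not filtered, $J$ has no least element, and every countable
subset of $J$ has a lower bound. The descending chain condition is sufficient
there, but I have not found a chain condition that is also necessary. The first
open instance concerns a group $K$ with $\omega_1^{\rm op}\perp K$. Must every
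descending $\omega_1$-chain of subgroups of $K$ be eventually constant?

\end{document}
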